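\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tta}{\mathtt{a}}
\newcommand{\ttb}{\mathtt{b}}
\newcommand{\ttc}{\mathtt{c}}
\newcommand{\tte}{\mathtt{e}}
\newcommand{\lb}{\texttt{[}}
\newcommand{\rb}{\texttt{]}}
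\newcommand{\gap}{\mathord{\diamond}}
\newcommand{\MAT}{\mathrm{MAT}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\CDS}{\mathrm{CD}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\nt}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Rec}{Rec}
\DeclareMathOperator{\Fact}{Fact}
\DeclareMathOperator{\supp}{supp}

\title{On Cooperating Grammar Systems and the Kleene Closure of Matrix Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A cooperating distributed grammar system consists of sets of context-free rules
  that take turns rewriting a common word.
  In the modes \({=}k\) and \({\geq}k\), a turn lasts exactly \(k\) steps and at least \(k\) steps, respectively.
  All languages generated in these modes are matrix languages.
  Two problems from the early theory of grammar systems ask whether this inclusion is proper
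  and whether \(k\) gives rise to an infinite hierarchy.
  We answer both affirmatively.
  The main tool is a structure theorem: the words that occur unboundedly often as factors
  in a matrix language form a language in \(\Alg(\FIN)\),
  the algebraic extension of the class of matrix languages of finite index.
  The same theorem shows that \((L\#)^+\) is a matrix language if and only if \(L \in \Alg(\FIN)\).
  Hence the matrix languages, with or without erasing rules, are not closed under Kleene star.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

A \emph{cooperating distributed grammar system} (CD system for short) has several sets of
context-free rules, called its \emph{components}.
At each turn one component rewrites the current word.
In mode \({=}k\) it must make exactly \(k\) steps, and in mode \({\geq}k\) it must make at least \(k\) steps.
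We call these the \emph{counting modes}.
A standard example has start symbol \(S\) and components
\[
  \{S \to S,\ S \to AB,\ A' \to A,\ B' \to B\},
  \qquad
  \{A \to \tta A' \ttb,\ B \to \ttc B',\ A \to \tta\ttb,\ B \to \ttc\}.
\]
In mode \({=}2\) the second component has to rewrite \(A\) and \(B\) in the same turn,
and the system generates \(\{\tta^n\ttb^n\ttc^n \mid n \geq 1\}\).

A \emph{matrix grammar} prescribes explicitly which context-free rules are applied together.
Throughout, matrix grammars have no appearance checking.
We write \(\MAT^\eps\) for the class of their languages,
and \(\CDS^\eps(f)\) for the class generated by CD systems in mode \(f\), with any number of components.
We omit the superscript when erasing rules are excluded.

\subsubsection{The power of the counting modes}

CD systems were introduced by Csuhaj-Varj\'u and Dassow \cite{CD90},
after earlier work of Meersman and Rozenberg \cite{MR78}.
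The power of the other basic modes is known.
Turns of at most \(k\) steps, or of arbitrary length, give the context-free languages,
and turns that last as long as possible give the ET0L languages.
For the counting modes \(f\), one has
\begin{equation}\label{eq:known}
  \CDS(f) \subseteq \MAT,
  \qquad
  \CDS^\eps(f) \subseteq \MAT^\eps,
  \qquad
  \CDS({=}k) \subseteq \CDS({=}sk) \quad (s \geq 1).
\end{equation}
The standard accounts \cite{CDKP94,DPR97} leave open whether the inclusions in the matrix languages
are proper and whether the hierarchy in \(k\) is infinite.
To our knowledge, both problems have remained open.

The closest earlier work is that of Dassow, P\u{a}un, and Vicolov \cite{DPV95}.
They proved that the counting modes generate non-semilinear languages,
and that the length set of an infinite language generated in these modes
contains an infinite arithmetic progression.
The latter condition cannot separate these classes from the matrix languages,
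since Hauschildt and Jantzen proved that one-letter matrix languages are regular \cite{HJ94}.

\subsubsection{Kleene closure of matrix languages}

Matrix languages are closed under union, concatenation, and intersection with regular languages.
The question of closure under Kleene star goes back at least to the monograph of
Dassow and P\u{a}un \cite{DP89}.
The usual construction fails because a matrix grammar cannot test
that one iteration has ended before the next begins.
We know of no earlier resolution of the question for \(\MAT^\eps\),
and of no description, for either class, of the languages that can be iterated.

\subsection{Main results}

A nonempty word \(w\) is a \emph{recurring factor} of a language \(L\) if, for every \(n\),
some word of \(L\) contains \(n\) pairwise disjoint occurrences of \(w\) as a factor.
Let \(\Rec(L)\) be the set of recurring factors of \(L\).

Let \(\FIN\) be the class of matrix languages of finite index.
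Its \emph{algebraic extension} \(\Alg(\FIN)\) consists of the languages generated by context-free grammars
in which the right-hand sides for each nonterminal form a language in \(\FIN\), rather than a finite set.
Precise definitions are given in Section~\ref{sec:prelim}.

\begin{theoremA}
  If \(L \in \MAT^\eps\), then \(\Rec(L) \in \Alg(\FIN)\).
  In particular, \(\Rec(L)\) is semilinear.
\end{theoremA}

The second result settles the two problems on CD systems.

\begin{theoremB}
  \leavevmode
  \begin{enumerate}[leftmargin=*]
    \item Some language in \(\MAT\) is generated by no CD system in counting modes,
      even if erasing rules are allowed and each component has its own counting mode.
      In particular, \(\CDS(f) \subsetneq \MAT\) and \(\CDS^\eps(f) \subsetneq \MAT^\eps\)
      for every counting mode \(f\).
    \item Let \(k \geq 2\) and \(f \in \{{=}k, {\geq}k\}\).
      Some non-erasing CD system with two components generates, in mode \(f\), a language that belongs to
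      neither \(\CDS^\eps({=}j)\) nor \(\CDS^\eps({\geq}j)\) for any \(j < k\).
  \end{enumerate}
\end{theoremB}

Thus the classes \(\CDS({=}k)\) are pairwise distinct, and so are the classes \(\CDS({\geq}k)\).
Together with \eqref{eq:known}, this gives the infinite chain
\[
  \CDS({=}1) \subsetneq \CDS({=}2) \subsetneq \CDS({=}4) \subsetneq \dotsb \subsetneq \MAT.
\]

The third result determines which matrix languages can be iterated.

\begin{theoremC}
  Let \(L \subseteq \Sigma^*\) and \(\# \notin \Sigma\). Then
  \[
    (L\#)^+ \in \MAT^\eps \iff (L\#)^+ \in \MAT \iff L \in \Alg(\FIN).
  \]
  No class of languages between \(\MAT\) and \(\MAT^\eps\), inclusive, is closed under
  Kleene star, Kleene plus, or substitution.
\end{theoremC}

We use established techniques for Petri nets.
Lemma~\ref{lem:base} is the well-quasi-ordering of runs of Jan\v{c}ar and Leroux \cite{Jan90,Ler11},
Lemma~\ref{lem:split} follows Leroux and Schmitz \cite{LS15},
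and Lemma~\ref{lem:realize} is a variant of Lambert's iteration lemma \cite{Lam92}.
We prove these in the form needed here.
Czerwi\'nski, Hofman, and Zetzsche \cite{CHZ18} approximate the factors of a Petri net language
by regular languages; see also \cite{ASSZ24}.
In their setting the word is read along the run, whereas in ours it is read across a derivation tree.
The new step is to cut this tree into pieces of finite index that can be replayed independently.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} contains the definitions and the results that we cite.
Sections~\ref{sec:A}, \ref{sec:B}, and~\ref{sec:C} prove Theorems~A, B, and~C, respectively.
Section~\ref{sec:conclusion} lists some remaining questions.
The appendix contains a routine simulation used for Theorem~C.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

The empty word is \(\eps\), and \(\Fact(L)\) is the set of factors of words of \(L\).
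Vectors over \(\N = \{0,1,\dotsc\}\) are ordered componentwise.
We write \(|v|\) for the sum of the entries of \(v\), and \(\supp v\) for its support.
By Dickson's lemma, every infinite sequence in \(\N^d\) has terms \(v_i \leq v_j\) with \(i < j\).
A language is \emph{semilinear} if its set of letter-count vectors is semilinear.
Homomorphisms, finite substitutions, intersections with regular languages,
and the map \(\Fact\) are rational transductions.

\subsection{Matrix grammars}

\begin{definition}
  A \emph{matrix grammar} is a tuple \(G = (N,\Sigma,\Delta,S)\), where \(N\) and \(\Sigma\) are disjoint
  alphabets of nonterminals and terminals, \(S \in N\), and \(\Delta\) is a finite set of \emph{transitions}
  \begin{equation}\label{eq:transition}
    t = (A_1,\dotsc,A_r) \to (\alpha_1,\dotsc,\alpha_r),
    \qquad r \geq 1,\quad A_i \in N,\quad \alpha_i \in (N \cup \Sigma)^*.
  \end{equation}
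  To apply \(t\), choose distinct occurrences of \(A_1,\dotsc,A_r\), in any positions,
  and replace them simultaneously by \(\alpha_1,\dotsc,\alpha_r\).
  The language \(L(G)\) consists of the terminal words derivable from \(S\).
  The grammar is \emph{non-erasing} if no \(\alpha_i\) is empty.
\end{definition}

This is the unordered scattered context form of a matrix grammar \cite{DP89}.
In the traditional form, a matrix is a sequence of rules applied one after another.
Such a sequence amounts to finitely many transitions,
one for each way in which its later rules can act on letters created by its earlier rules.
Conversely, \eqref{eq:transition} is simulated by the sequence
\(A_1 \to X_1, \dotsc, A_r \to X_r\), \(X_1 \to \alpha_1, \dotsc, X_r \to \alpha_r\) with fresh \(X_i\).

We call the rules \(A_i \to \alpha_i\) the \emph{parts} of \(t\).
Let \(\CF_G(A)\) be the set of terminal words derivable from \(A\)
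when the parts of all transitions are used as ordinary context-free rules.

A \emph{marking} is a vector in \(\N^N\).
The marking of a word counts its nonterminals.
Let \(t^-\) and \(t^+\) be the markings of \(A_1 \dotsm A_r\) and \(\alpha_1 \dotsm \alpha_r\).
We write \(c \xrightarrow{t} c'\) if \(c \geq t^-\) and \(c' = c - t^- + t^+\),
and extend this notation to words over \(\Delta\).
Such a path remains valid when a fixed marking is added to all its markings.
It can be carried out on any word with the initial marking,
with an arbitrary choice of occurrences at each step.

\begin{definition}
  A \emph{run} is a path from the marking of \(S\) to \(0\).
  A nonterminal \(A\) is \emph{unbounded} if \(c(A)\) is unbounded as \(c\) ranges over the markings on all runs.
\end{definition}

\subsection{Finite index and algebraic extensions}

A matrix grammar has \emph{index at most \(k\)} if each word of its language has a derivation
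whose sentential forms contain at most \(k\) nonterminals.
The class \(\FIN\) consists of the languages of matrix grammars of finite index.
Let \(D\) be the set of nonempty well-bracketed words over \(\{\lb,\rb\}\).

\begin{theorem}[Rozenberg--Vermeir \cite{RV78a,RV78b}; see also {\cite[Chapter~3]{DP89}}]\label{thm:fin}
  The class \(\FIN\) contains the regular languages and is closed under union and rational transductions.
  Its members are semilinear.
  Each member not containing \(\eps\) has a non-erasing matrix grammar of finite index. \qed
\end{theorem}

\begin{theorem}[Rozoy \cite{Roz87}]\label{thm:rozoy}
  \(D \notin \FIN\). \qed
\end{theorem}

A \emph{\(\FIN\)-grammar} \(H\) over \(\Sigma\) has a finite set \(V\) of nonterminals,
a start symbol, and a language \(K_X \in \FIN\) over \(V \cup \Sigma\) for each \(X \in V\).
A step replaces one occurrence of \(X\) by a word of \(K_X\).
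We write \(L_H(X)\) for the set of terminal words derivable from \(X\),
and \(L(H)\) for this set when \(X\) is the start symbol.
The languages \(L(H)\) form the class \(\Alg(\FIN)\).
It is closed under union, concatenation, and Kleene plus, by the addition of a new start symbol.
The general theory of algebraic extensions, applied to \(\FIN\), gives the following.

\begin{theorem}[Greibach \cite{Gre70}; van Leeuwen \cite{vL74}]\label{thm:alg}
  The class \(\Alg(\FIN)\) is closed under rational transductions, and its members are semilinear. \qed
\end{theorem}

\subsection{Cooperating distributed grammar systems}

A CD system \(\Gamma\) has alphabets \(N\) and \(\Sigma\), a start symbol \(S\),
and finite sets \(P_1,\dotsc,P_n\) of context-free rules.
Each \(P_i\) has a mode \({=}k_i\) or \({\geq}k_i\), where \(k_i \geq 1\).
A \emph{turn} of \(P_i\) consists of exactly \(k_i\), respectively at least \(k_i\),
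successive applications of rules of \(P_i\).
The language \(L(\Gamma)\) consists of the terminal words obtained from \(S\) by a sequence of turns.
The system works \emph{in mode \(f\)} if all its components have mode \(f\).

A turn in mode \({\geq}k_i\) splits into turns of length between \(k_i\) and \(2k_i - 1\).
Taking all sequences of rules of the permitted lengths as matrices, we therefore obtain
a matrix grammar \(G_\Gamma\) with the same nonterminals and \(L(G_\Gamma) = L(\Gamma)\).
Each step of \(G_\Gamma\) is a turn of \(\Gamma\).
If \(\CF_\Gamma(A)\) denotes the context-free language generated from \(A\) by \(P_1 \cup \dotsb \cup P_n\),
then \(\CF_{G_\Gamma}(A) \subseteq \CF_\Gamma(A)\).

\section{Proof of Theorem A}\label{sec:A}

Throughout this section, fix a matrix grammar \(G = (N,\Sigma,\Delta,S)\).
We first divide its runs into finitely many phases and attach a finite graph to each phase.
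We then show that arbitrary walks in these graphs can be realized within runs.
Finally, we use the graphs to build a \(\FIN\)-grammar for the recurring factors.

\subsection{Extensions and phases}

\begin{definition}
  Let \(\rho\) be a run \(c_0 \xrightarrow{t_1} c_1 \xrightarrow{t_2} \dotsb \xrightarrow{t_m} c_m\).
  An \emph{extension} of \(\rho\) consists of markings \(v_0,\dotsc,v_{m+1}\) with \(v_0 = v_{m+1} = 0\) and paths
  \[
    c_j + v_j \xrightarrow{\pi_j} c_j + v_{j+1} \qquad (0 \leq j \leq m).
  \]
  It determines the run \(\pi_0 t_1 \pi_1 \dotsm t_m \pi_m\).
\end{definition}

The \emph{sum} of two extensions \((v_j,\pi_j)\) and \((\tilde v_j,\tilde\pi_j)\) of \(\rho\)
is the extension \((v_j + \tilde v_j,\ \pi_j\tilde\pi_j)\).

\begin{lemma}\label{lem:base}
  There is a finite set of runs, called \emph{base runs},
  such that every run is determined by an extension of a base run.
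\end{lemma}

\begin{proof}
  Encode a run as the word \((c_0,t_1) \dotsm (c_{m-1},t_m)\) over \(\N^N \times \Delta\),
  where \((c,t) \leq (c',t')\) means \(c \leq c'\) and \(t = t'\).
  By the lemmas of Dickson and Higman \cite{Hig52}, there are finitely many runs
  such that the encoding of every run has a subsequence that dominates, letter by letter, the encoding of one of them.
  Write the \(j\)-th letter of this subsequence as \((c_{j-1} + v_j, t_j)\).
  The portions of the run before, between, and after these letters are the required paths \(\pi_j\).
\end{proof}

Fix a base run \(\rho\), written as above.
We call the indices \(0 \leq j \leq m\) its \emph{phases}.
Let \(C_j\) be the set of all markings on the path \(\pi_j\), endpoints included, over all extensions of \(\rho\).
Put
\begin{align*}
  U_j &= \{A \in N \mid \text{\(c(A)\) is unbounded for \(c \in C_j\)}\},
  \qquad B_j = N \setminus U_j,\\
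  W_j &= \{A \in N \mid \text{\(v_j(A) > 0\) in some extension of \(\rho\)}\}
  \qquad (1 \leq j \leq m).
\end{align*}
Every element of \(U_j\) is an unbounded nonterminal.
Adding an extension to itself repeatedly shows that
\begin{equation}\label{eq:W}
  W_j \subseteq U_{j-1} \cap U_j.
\end{equation}

Let \(\cG_j\) be the finite directed graph whose vertices are the restrictions \(c|_{B_j}\) with \(c \in C_j\).
It has an edge \((c|_{B_j},t,c'|_{B_j})\) whenever \(c \xrightarrow{t} c'\) is a step of \(\pi_j\) in some extension.
By \eqref{eq:W}, each \(\pi_j\) traces a closed walk in \(\cG_j\) at the vertex \(q_j = c_j|_{B_j}\).
Hence \(\cG_j\) is strongly connected.

\subsection{Realizing walks}

Call an extension \emph{split} if each \(\pi_j\) comes with a factorization \(\pi'_j\pi''_j\) such that
\[
  c_j + v_j \xrightarrow{\pi'_j} c_j + u_j \xrightarrow{\pi''_j} c_j + v_{j+1},
  \qquad u_j \in \N^N,\quad \supp u_j \subseteq U_j.
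\]

\begin{lemma}\label{lem:split}
  There is a split extension of \(\rho\) with \(\supp u_j = U_j\) for \(0 \leq j \leq m\)
  and \(\supp v_j = W_j\) for \(1 \leq j \leq m\).
\end{lemma}

\begin{proof}
  Every extension can be split by taking \(\pi'_j = \eps\).
  Two split extensions can be combined using the paths
  \((\pi'_j\tilde\pi'_j)(\pi''_j\tilde\pi''_j)\), and this adds both the vectors \(u_j\) and the vectors \(v_j\).
  It therefore suffices, given \(j\) and \(A \in U_j\), to find a split extension with \(u_j(A) > 0\).

  By Dickson's lemma, there are \(x \leq y\) in \(C_j\) that agree on \(B_j\) and satisfy \(x(A) < y(A)\).
  Choose two extensions whose \(j\)-th paths are
  \[
    c_j + v_j \xrightarrow{\sigma} x \xrightarrow{\tau} c_j + v_{j+1},
    \qquad
    c_j + \tilde v_j \xrightarrow{\tilde\sigma} y \xrightarrow{\tilde\tau} c_j + \tilde v_{j+1}.
  \]
  Put \(u_j = v_j + v_{j+1} + (y - x)\).
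  In the sum of the two extensions, replace the \(j\)-th path by
  \[
    c_j + v_j + \tilde v_j
    \xrightarrow{\tilde\sigma} y + v_j
    \xrightarrow{\tau} c_j + u_j
    \xrightarrow{\sigma} y + v_{j+1}
    \xrightarrow{\tilde\tau} c_j + v_{j+1} + \tilde v_{j+1}.
  \]
  Split this path at \(c_j + u_j\), and split the other paths at their starting points.
\end{proof}

\begin{lemma}\label{lem:realize}
  Let \(p \in \N\), and for each \(j\) let \(\theta_j\) be a closed walk in \(\cG_j\) at \(q_j\).
  Then some run contains successive segments that trace \(\theta_0,\dotsc,\theta_m\), such that:
  \begin{enumerate}[leftmargin=*]
    \item\label{it:during} every marking \(c\) on the segment \(\theta_j\) has \(c(A) \geq p\) for all \(A \in U_j\);
    \item\label{it:between} every marking \(c\) between the segments \(\theta_{j-1}\) and \(\theta_j\)
      has \(c(A) \geq p\) for all \(A \in W_j\).
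  \end{enumerate}
\end{lemma}

\begin{proof}
  By taking sums, choose an extension, with markings \(w_0,\dotsc,w_{m+1}\),
  whose \(j\)-th path uses every edge of \(\cG_j\) more often than \(\theta_j\) does, for every \(j\).
  Remove the edges of \(\theta_j\), with multiplicity, from those of this path.
  The remaining multiset contains every edge of \(\cG_j\) and has equal in-degree and out-degree at each vertex.
  By Euler's theorem it forms a closed walk \(\theta'_j\) at \(q_j\).
  The transitions of \(\theta_j\theta'_j\) have total effect \(w_{j+1} - w_j\).

  Take the split extension of Lemma~\ref{lem:split}. For large \(n\), consider
  \[
    c_j + w_j + n v_j
    \xrightarrow{(\pi'_j)^n} c_j + w_j + n u_j
    \xrightarrow{\theta_j\theta'_j} c_j + w_{j+1} + n u_j
    \xrightarrow{(\pi''_j)^n} c_j + w_{j+1} + n v_{j+1}.
  \]
  The first and last arrows are valid for every \(n\).
  The middle arrow is valid on \(B_j\), because it follows a walk in \(\cG_j\) from \(q_j\).
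  On \(U_j\), all its entries are at least \(n\) minus a constant.
  For large \(n\) we thus obtain an extension of \(\rho\) satisfying \ref{it:during}.

  Let \(A \in W_j\).
  By \eqref{eq:W}, the number of occurrences of \(A\) is also large along \(\theta'_{j-1}\),
  and \(u_{j-1}(A)\), \(v_j(A)\), and \(u_j(A)\) are all positive.
  Every marking along \((\pi''_{j-1})^n t_j (\pi'_j)^n\) dominates a sum of \(n-1\) vectors
  from \(\{u_{j-1},v_j,u_j\}\).
  This gives \ref{it:between}.
\end{proof}

\subsection{The grammar \texorpdfstring{\(H\)}{H}}

Let \(\gap\) be a fresh terminal, which will stand for a subtree that we ignore.
For each base run, each of its phases \(j\), and each \(A \in U_j\), introduce a symbol \(\nt{A}{j}\).
Different base runs have disjoint sets of symbols; we suppress the base run in the notation.

\begin{definition}
  Let \(A \in N\).
  An \emph{episode from \(A\) in phase \(j\)} follows a walk in \(\cG_j\), starting at any vertex,
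  and rewrites a word that is initially \(A\).
  The letters of \(N\) in this word are called \emph{active}.
  On an edge \((q,t,q')\), with \(t\) as in \eqref{eq:transition}, the episode makes a \emph{move} as follows.
  \begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
    \item It applies some of the parts of \(t\), possibly none, to distinct active occurrences.
      The first move must rewrite the initial letter \(A\).
    \item\label{it:legal} The active occurrences that are not rewritten must have marking at most \(q - t^-|_{B_j}\).
    \item Each newly created nonterminal \(X\) is replaced by \(\gap\),
      or replaced by \(\nt{X}{j}\) (allowed if \(X \in U_j\)), or left active (allowed if \(X \in B_j\)).
  \end{enumerate}
  The episode ends when no active letter remains.
  Let \(E_{A,j}\) be the set of final words of these episodes.
\end{definition}

After the first move all active letters lie in \(B_j\).
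Condition~\ref{it:legal} says that \(q\) leaves enough other occurrences
for the parts of \(t\) that the episode does not use.

\begin{lemma}
  \(E_{A,j} \in \FIN\).
\end{lemma}

\begin{proof}
  By \ref{it:legal}, the marking \(o\) of the active letters after a move to \(q'\) satisfies \(o \leq q'\).
  Hence only finitely many pairs \((q',o)\) occur.
  A matrix grammar can keep this pair in one additional nonterminal at the end of the word.
  It produces the result of a first move from its start symbol,
  performs each later move by one transition, and erases the additional nonterminal when \(o = 0\).
  All its sentential forms have boundedly many nonterminals.
\end{proof}

Let \(H\) be the \(\FIN\)-grammar over \(\Sigma \cup \{\gap\}\) whose nonterminals are the symbols \(\nt{A}{j}\)
and a start symbol \(Z\).
Let \(K_Z\) be the union of the sets \(E_{A,j}\) over all base runs, all phases, and all \(A \in N\), and put
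\[
  K_{\nt{A}{j}} = E_{A,j} \cup \{\nt{A}{j+1} \mid j < m,\ A \in W_{j+1}\}.
\]

\begin{lemma}\label{lem:cf}
  \(\Sigma^* \cap \Fact(L_H(\nt{A}{j})) \subseteq \Fact(\CF_G(A))\).
\end{lemma}

\begin{proof}
  A word of \(L_H(\nt{A}{j})\) arises from a context-free derivation from \(A\)
  by replacing the remaining nonterminals \(X\) with \(\gap\).
  Each such \(X\) is created by a transition that occurs in a run, so \(\CF_G(X) \neq \varnothing\).
  Thus the derivation can be completed.
\end{proof}

\begin{proposition}\label{prop:sound}
  \(\Sigma^+ \cap \Fact(L(H)) \subseteq \Rec(L(G))\).
\end{proposition}

\begin{proof}
  Let \(w \in \Sigma^+\) be a factor of \(z \in L(H)\), and take \(n\) copies of an \(H\)-derivation of \(z\).
  All their episodes belong to one base run.
  Phases do not decrease along a branch of an \(H\)-derivation.
  We can therefore list the episodes of all copies in order of nondecreasing phase,
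  with each episode placed after the episode, if any, that creates its initial symbol.
  Join the walks of the episodes in phase \(j\), in this order, into a closed walk \(\theta_j\) at \(q_j\).
  This is possible because \(\cG_j\) is strongly connected.

  Let \(p\) exceed the total number of symbols in the \(n\) derivation trees plus \(\max_t |t^-|\),
  and take the run given by Lemma~\ref{lem:realize}.
  We carry out this run on words, starting from \(S\), and keep certain occurrences \emph{reserved}.
  These correspond to the active letters of the current episode
  and to the \emph{waiting symbols}, that is, the symbols \(\nt{X}{i}\) that have been created
  but whose episodes have not begun.
  At a move of an episode, we apply the parts that it uses to the corresponding reserved occurrences.
  For the initial letter of the topmost episode of a copy, we take an unreserved occurrence.
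  All other parts, and all steps outside episodes, are applied to unreserved occurrences.

  We check that there are always enough unreserved occurrences.
  During \(\theta_j\), every waiting symbol has its nonterminal in \(U_j\).
  Hence the reserved occurrences of letters in \(B_j\) are active,
  and condition~\ref{it:legal} provides what is needed for these letters.
  For letters in \(U_j\), use Lemma~\ref{lem:realize}\ref{it:during}.
  A symbol that waits between \(\theta_{j-1}\) and \(\theta_j\) uses the rule \(\nt{X}{j-1} \to \nt{X}{j}\),
  so \(X \in W_j\), and Lemma~\ref{lem:realize}\ref{it:between} applies.
  Nothing is reserved before \(\theta_0\) or after \(\theta_m\).

  The run ends in a word of \(L(G)\).
  For each copy, this word has a factor obtained from \(z\) by replacing the letters \(\gap\) with terminal words.
  The resulting occurrences of \(w\) are disjoint, since their letters are created in different episodes.
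  As \(n\) was arbitrary, \(w \in \Rec(L(G))\).
\end{proof}

\begin{proposition}\label{prop:complete}
  \(\Rec(L(G)) \subseteq \Fact(L(H))\).
\end{proposition}

\begin{proof}
  Let \(w \in \Rec(L(G))\), and take a derivation of a word with \(n\) disjoint occurrences of \(w\), where \(n\) is large.
  Its run is determined by an extension \((v_j,\pi_j)\) of a base run.
  Consider its derivation tree, in which an erasing part has one child, labelled \(\eps\).
  Regard each of the \(n\) occurrences as the interval of leaves from its first letter to its last,
  including the leaves labelled \(\eps\) in between.

  \emph{Choosing an occurrence.}
  For such an interval \(I\), take the lowest nonterminal node above all its leaves.
  Let \(T_I\) consist of the nonterminal nodes on the paths from this node to the leaves of \(I\).
  If \(x \in T_I\), then \(I\) contains the first or last leaf of the subtree at some child of \(x\).
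  Hence a node with \(d\) children belongs to at most \(2d\) of the sets \(T_I\).

  Call a nonterminal node \emph{exceptional} if it is rewritten by one of the steps \(t_1,\dotsc,t_m\),
  or if it is present just before some step \(t_j\) and its label is not in \(W_j\).
  The marking just before \(t_j\) is \(c_{j-1} + v_j\), and \(\supp v_j \subseteq W_j\).
  So there are at most \(\sum_j (|t_j^-| + |c_{j-1}|)\) exceptional nodes.
  There are finitely many base runs, so this number is bounded independently of \(n\).
  For large \(n\), some \(T = T_I\) therefore contains no exceptional node.

  \emph{Cutting \(T\) into episodes.}
  Each node of \(T\) is rewritten within some \(\pi_j\); call \(j\) its phase.
  Suppose that a node of phase \(i\) has a child in \(T\) with label \(Y\) and phase \(j > i\).
  The child is present before each of \(t_{i+1},\dotsc,t_j\), so
  \begin{equation}\label{eq:wait}
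    Y \in W_{i+1} \cap \dotsb \cap W_j \subseteq U_i \cap U_j.
  \end{equation}
  Call a node of \(T\) \emph{initial} if it is the root of \(T\), or if its label lies in \(U_j\), where \(j\) is its phase.
  Cut \(T\) above each initial node.
  By \eqref{eq:wait}, all nodes of a resulting piece have the same phase \(j\).
  All of them except possibly its root have labels in \(B_j\).

  For such a piece, follow \(\pi_j\) from the step that rewrites its root until its last node has been rewritten.
  At each step, use exactly the parts that are applied to nodes of the piece.
  Leave a new nonterminal \(Y\) active if its node lies in the piece,
  replace it by \(\nt{Y}{j}\) if its node is initial, and replace it by \(\gap\) if its node is outside \(T\).
  Condition~\ref{it:legal} holds, because the active occurrences that are not rewritten
  are occurrences in the actual sentential form that the step leaves untouched.
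  Thus each piece gives an episode.

  By \eqref{eq:wait}, the rules \(\nt{Y}{i} \to \nt{Y}{i+1}\) connect these episodes into an \(H\)-derivation from \(Z\).
  Its result lists, from left to right, the children of nodes of \(T\) that lie outside \(T\),
  with nonterminals replaced by \(\gap\).
  The leaves of \(I\) are consecutive in this list, so the result contains \(w\).
\end{proof}

\subsection{Theorem A and a criterion for unbounded nonterminals}

\begin{proof}[Proof of Theorem~A]
  By Propositions~\ref{prop:sound} and~\ref{prop:complete},
  \begin{equation}\label{eq:rec}
    \Rec(L(G)) = \Sigma^+ \cap \Fact(L(H)).
  \end{equation}
  Both assertions now follow from Theorem~\ref{thm:alg}.
\end{proof}

The construction also gives the following, which is what we need for Theorem~B.

\begin{corollary}\label{cor:criterion}
  Let \(R \subseteq \Sigma^+\) be a regular language with \(R \cap \Rec(L(G)) \notin \FIN\).
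  Then \(\Fact(R) \cap \Fact(\CF_G(A))\) is infinite for some unbounded nonterminal \(A\).
\end{corollary}

\begin{proof}
  Otherwise, choose \(\ell \geq 1\) greater than the lengths of all words in these intersections.
  To \emph{shorten} a word of length greater than \(2\ell\), replace everything between its first \(\ell\)
  and last \(\ell\) letters by a single \(\gap\).
  Other words are left unchanged.
  For each nonterminal \(X \neq Z\) of \(H\), let \(F_X\) be the finite set obtained by shortening the words of \(L_H(X)\).
  Let \(K \in \FIN\) be the image of \(K_Z\) under the finite substitution \(X \mapsto F_X\).

  Every word of \(\Sigma^+ \cap \Fact(K)\) lies in \(\Fact(L(H))\).
  Conversely, let \(w \in R\), with \(|w| \geq \ell\), occur in a word of \(L(H)\).
  That word arises from a word of \(K_Z\) by substituting words \(z \in L_H(X)\) for its nonterminals.
  By Lemma~\ref{lem:cf}, the occurrence of \(w\) overlaps each such \(z\) in fewer than \(\ell\) letters.
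  So it is not contained in \(z\), the overlap is a prefix or suffix of \(z\), and the occurrence survives shortening.
  By \eqref{eq:rec}, \(R \cap \Rec(L(G))\) is thus the union of \(R \cap \Fact(K)\) and a finite set.
  It belongs to \(\FIN\) by Theorem~\ref{thm:fin}, a contradiction.
\end{proof}

\section{Proof of Theorem B}\label{sec:B}

A counting mode cannot prevent several copies of a nonterminal from filling a turn by themselves.
We first show that this gives an unbounded nonterminal the use of all its context-free derivations.
Corollary~\ref{cor:criterion} and Theorem~\ref{thm:rozoy} then provide an unbounded nonterminal
that has too many such derivations.

\subsection{Parallel copies}

\begin{lemma}\label{lem:copies}
  Let \(\Gamma\) be a CD system with modes \({=}k_i\) or \({\geq}k_i\),
  and let \(s \geq 1\) be a common multiple of the \(k_i\).
  For every unbounded nonterminal \(A\) of \(G_\Gamma\), there are terminal words \(y_0,\dotsc,y_s\) such that
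  \[
    y_0\, z\, y_1\, z \dotsm z\, y_s \in L(\Gamma)
    \qquad\text{for every } z \in \CF_\Gamma(A).
  \]
\end{lemma}

\begin{proof}
  Take markings on runs whose \(A\)-entries increase strictly.
  Infinitely many of them are congruent modulo \(s\).
  By Dickson's lemma, two of them have the form \(c\) and \(c + sd\), with \(d \in \N^N\) and \(d(A) \geq 1\).
  Derive a word with marking \(c + sd\).
  Set aside occurrences with total marking \(sd\), in groups of \(s\) equal letters.
  The other occurrences have marking \(c\).
  Since \(c\) lies on a run, they can be rewritten into terminal words without touching the groups.

  A group of letters \(X\) can carry out any context-free derivation from \(X\) in parallel.
  Indeed, applying one rule of \(P_i\) once in each of the \(s\) copies amounts to \(s/k_i\) turns of \(k_i\) steps.
  Every \(X\) that occurs on a run has \(\CF_\Gamma(X) \neq \varnothing\).
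  We can therefore rewrite all groups into terminal words, except for one group of letters \(A\).
  This leaves a word \(y_0 A y_1 \dotsm A y_s\), in which the last group can derive any \(z \in \CF_\Gamma(A)\).
\end{proof}

\subsection{Separation from the matrix languages}

The next proof uses the familiar observation that an additive invariant of a language
takes a fixed value on the words derived from a nonterminal.
For versions concerning multiple context-free grammars, see \cite[Lemma~2]{KS12} and \cite[Section~3]{Yuy26}.

\begin{proof}[Proof of Theorem~B\textup{(i)}]
  Put
  \[
    L_0 = \{u\,\ttc^{|u|+1} \mid u \in (\#D)^*\#\}.
  \]
  This language is generated by the non-erasing matrix grammar with transitions
  \begin{gather*}
    S \to YC, \qquad T \to TT, \qquad C \to \ttc,\\
    (Y,C) \to (\#TY,\ttc C), \qquad (Y,C) \to (\#,\ttc C),\\
    (T,C) \to (\lb T\rb,\ttc\ttc C), \qquad (T,C) \to (\lb\rb,\ttc\ttc C).
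  \end{gather*}
  Suppose that \(L_0 = L(\Gamma)\) for a CD system \(\Gamma\) in counting modes.
  For \(R = \#\{\lb,\rb\}^*\#\), we have \(R \cap \Rec(L_0) = \#D\#\).
  This language is not in \(\FIN\), by Theorems~\ref{thm:fin} and~\ref{thm:rozoy}.
  By Corollary~\ref{cor:criterion}, \(\CF_\Gamma(A)\) is infinite for some unbounded nonterminal \(A\) of \(G_\Gamma\).

  Apply Lemma~\ref{lem:copies} with \(s \geq 2\).
  Let \(\psi\) be the homomorphism to \(\mathbb{Z}\) that sends \(\ttc\) to \(1\) and every other letter to \(-1\).
  Since \(\psi\) is constant on \(L_0\), it is constant on \(\CF_\Gamma(A)\).
  Each \(z \in \CF_\Gamma(A)\) has two disjoint occurrences in a word of \(L_0\),
  and in such a word no other letter follows a \(\ttc\).
  So \(z\) cannot contain both \(\ttc\) and another letter, and \(|z| = |\psi(z)|\).
  Hence all words of \(\CF_\Gamma(A)\) have the same length, a contradiction.
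\end{proof}

\subsection{The hierarchy in the number of steps}

\begin{lemma}[Ogden \cite{Ogd68}]\label{lem:ogden}
  Let \(K\) be context-free. For every sufficiently large \(p\), each \(z \in K\) with \(p\) marked positions
  factors as \(z_1 x z_2 y z_3\), where \(z_1 x^t z_2 y^t z_3 \in K\) for all \(t \geq 0\),
  and either each of \(z_1,x,z_2\) or each of \(z_2,y,z_3\) contains a marked position. \qed
\end{lemma}

\begin{proof}[Proof of Theorem~B\textup{(ii)}]
  Let \(L\) be the language generated in mode \(f\) by the components
  \begin{align*}
    P_1 = {}&\{S \to \#TS,\ S \to \#,\ T \to TT,\ T \to \lb BT\rb B,\ T \to \lb B\rb B\}\\
    &\cup \{C \to B,\ B \to \tte\} \cup \{X \to X \mid X \in \{S,T,B,C\}\},\\
    P_2 = {}&\{B \to \tta C\ttb\}.
  \end{align*}
  The rules \(X \to X\) allow any single step of \(P_1\) to be padded to a turn.
  Each word of \(L\) arises from a word of \((\#D)^*\#\) by inserting a \emph{block} \(\tta^n\tte\ttb^n\)
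  after every bracket, where the \emph{size} \(n \geq 0\) may vary from block to block.
  A turn of \(P_2\) increases the sizes of at least \(k\) distinct blocks, each by one.
  Hence the block sizes \(n_1,n_2,\dotsc\) in any word of \(L\) satisfy
  \begin{equation}\label{eq:max}
    k\, n_i \leq \sum_l n_l \qquad\text{for every } i.
  \end{equation}

  Suppose that \(L = L(\Gamma)\), where \(\Gamma\) works in mode \({=}j\) or \({\geq}j\) with \(j < k\).
  Choose \(p\) so that Lemma~\ref{lem:ogden} holds for all the languages \(\CF_\Gamma(A)\).
  Let \(h\) be the homomorphism that appends \(\tta^p\tte\ttb^p\) to each bracket,
  and put \(R = \#\,h(\{\lb,\rb\}^*)\,\#\).
  For \(w \in D\) and \(n \geq 1\), the word \((\#h(w))^{kn}\#\) belongs to \(L\),
  since its blocks can be built in groups of \(k\).
  Thus \(R \cap \Rec(L) = \#\,h(D)\,\#\).
  This language maps homomorphically onto \(D\), so it is not in \(\FIN\).

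  By Corollary~\ref{cor:criterion}, there is an unbounded nonterminal \(A\) of \(G_\Gamma\)
  such that the words of \(\CF_\Gamma(A)\) contain arbitrarily long factors of words of \(R\).
  In particular, some \(z \in \CF_\Gamma(A)\) contains a block \(\tta^p\tte\ttb^p\) with a bracket on each side.
  Mark the letters \(\tta\) of this block, apply Lemma~\ref{lem:ogden},
  and put \(z(t) = z_1 x^t z_2 y^t z_3\).
  By Lemma~\ref{lem:copies} with \(s = j\), there are fixed words \(y_0,\dotsc,y_j\) such that
  \begin{equation}\label{eq:pumped}
    y_0\, z(t)\, y_1 \dotsm z(t)\, y_j \in L \qquad (t \geq 1).
  \end{equation}

  We claim that pumping changes only the size of the marked block.
  If each of \(z_2,y,z_3\) contained a marked position, then for large \(t\) this block would have
  more than \(p\) letters \(\tta\) and exactly \(p\) letters \(\ttb\), contrary to \eqref{eq:pumped}.
  So \(x\) is a nonempty factor of the marked \(\tta^p\), and \(z_2\) contains a marked position.
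  The word \(z_2 y^t z_3\) contains an \(\tte\) followed later by a bracket.
  Hence the block containing \(x^t\) ends within this word, and it has at least \(t\) letters \(\ttb\).
  For large \(t\) this forces \(y\) to be a nonempty factor of the \(\ttb^p\) in the marked block,
  and then \(|x| = |y|\).
  This proves the claim.

  Consequently, the word in \eqref{eq:pumped} has \(j\) blocks of size \(p + (t-1)|x|\),
  and its other blocks do not depend on \(t\).
  Since \(j < k\), this violates \eqref{eq:max} for large \(t\).
\end{proof}

\section{Proof of Theorem C}\label{sec:C}

The following lemma is proved in Appendix~\ref{app:simulation}.

\begin{lemma}\label{lem:simulation}
  If \(K \in \Alg(\FIN)\) and \(\eps \notin K\), then \(K \in \MAT\).
\end{lemma}

\begin{proof}[Proof of Theorem~C]
  For every \(L \subseteq \Sigma^*\), we have
  \[
    \#\Sigma^*\# \cap \Rec((L\#)^+) = \#L\#.
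  \]
  Thus \((L\#)^+ \in \MAT^\eps\) implies \(L \in \Alg(\FIN)\), by Theorem~A and Theorem~\ref{thm:alg}.
  The same argument applies to \((L\#)^*\).
  Conversely, if \(L \in \Alg(\FIN)\), then \((L\#)^+ \in \Alg(\FIN)\),
  and Lemma~\ref{lem:simulation} gives \((L\#)^+ \in \MAT \subseteq \MAT^\eps\).

  For the last assertion, consider the usual doubling grammar with transitions
  \begin{gather*}
    S \to XB\#, \qquad (X,B) \to (X,CC), \qquad X \to Y,\\
    (Y,C) \to (Y,B), \qquad Y \to \tta X, \qquad X \to \tta, \qquad B \to \ttb.
  \end{gather*}
  It generates a language \(L_1\# \in \MAT\) with \(L_1 \subseteq \tta^+\ttb^+\).
  Each round from \(X\) through \(Y\) back to \(X\) at most doubles the total number of letters \(B\), \(C\), and \(\ttb\).
  No \(C\) can be removed after the last round.
  Hence the largest \(m\) with \(\tta^n\ttb^m \in L_1\) is \(2^{n-1}\), obtained by doubling fully in every round.
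  For a semilinear language this maximum, being finite, would be bounded by a linear function of \(n\).
  So \(L_1 \notin \Alg(\FIN)\) by Theorem~\ref{thm:alg},
  and neither \((L_1\#)^+\) nor \((L_1\#)^*\) belongs to \(\MAT^\eps\).
  Finally, \((L_1\#)^+\) arises by substituting \(L_1\#\) for \(\tta\) in \(\tta^+\).
\end{proof}

Recall that an \emph{abstract family of languages} (AFL) is a nontrivial class closed under union, concatenation,
Kleene plus, non-erasing homomorphisms, inverse homomorphisms, and intersection with regular languages.

\begin{corollary}
  The class \(\Alg(\FIN)\) is the largest AFL contained in \(\MAT^\eps\).
\end{corollary}

\begin{proof}
  It is an AFL by Theorem~\ref{thm:alg} and the remark preceding it.
  It is contained in \(\MAT^\eps\) by Lemma~\ref{lem:simulation}, since \(\eps\) can be added by one rule.
  Any AFL that contains \(L\) also contains \((L\#)^+\), so maximality follows from Theorem~C.
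\end{proof}

\section{Conclusion}\label{sec:conclusion}

By Theorem~A, the recurring factors of a matrix language are obtained by nesting derivations of finite index.
Theorem~B shows that the counting modes are strictly weaker than matrix grammars,
and that each value of \(k\) yields languages that no smaller value yields.
Theorem~C identifies the languages whose marked iteration is a matrix language.

We have not determined whether \(\CDS({=}j) \subseteq \CDS({=}k)\) when \(j < k\) and \(j\) does not divide \(k\).
Our results also leave open whether, for a fixed counting mode,
the number of components gives rise to an infinite hierarchy.

\appendix

\section{Simulating algebraic extensions without erasing rules}\label{app:simulation}

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
  Take a \(\FIN\)-grammar for \(K\), with nonterminal set \(V\).
  In each \(K_X\), substitute \(\{Y,\eps\}\) for every nonterminal \(Y\) that derives \(\eps\), and then remove the empty word.
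  As for context-free grammars, this preserves \(K\).
  By Theorem~\ref{thm:fin}, each new \(K_X\) has a non-erasing matrix grammar \(G_X\) of index at most some fixed \(k\).
  Take the nonterminal sets \(N_X\) of these grammars to be fresh and pairwise disjoint.

  Consider a rewriting process with a finite control that stores the marking \(o\) of the letters in \(\bigcup_X N_X\).
  When \(o = 0\), it may replace one occurrence of some \(X \in V\) by the start symbol of \(G_X\).
  When \(o \neq 0\), it may apply any transition of the grammars \(G_X\) that keeps \(|o| \leq k\).
  Between consecutive times at which \(o = 0\), it replaces one \(X\) by a word of \(K_X\),
  and every such replacement is possible.
  So the process generates \(K\).

  To remove the finite control, attach its state as a label to one occurrence of a nonterminal,
  initially the start symbol.
  Every transition must rewrite the labelled occurrence,
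  using an extra part that only removes the label if this occurrence is not otherwise involved.
  It places the updated label on one of the nonterminals on its right-hand side,
  possibly using another extra part \(Y \to Y\) for this purpose, or it discards the label.
  Once the label is discarded no transition applies,
  so in a successful derivation this happens exactly at the last step.
  The result is a non-erasing matrix grammar for \(K\).
\end{proof}

\end{document}
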